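\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title[Optimal Ritz value estimates]{On optimal Ritz value estimates for nonnegative definite operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
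\keywords{Ritz values, relative residual bounds, canonical angles, trace norm}

\begin{abstract}
We estimate the errors of the Ritz values of a nonnegative operator by all of the canonical angles $\theta_i$ which measure the energy-scaled residual. The test space lies in the form domain and no spectral gap is assumed. We show that the Ritz values can be matched to eigenvalues so that the logarithmic errors add up to at most $\sum_i\arcosh(1/\cos^2\theta_i)$, and that this is optimal for every list of nonzero angles. For convex functions of the errors, the constant $2$ of the known theory is replaced by the optimal constant $\sqrt2$. We also find the best constant in Kahan's residual theorem for the trace norm, where it is $\sqrt2$, and for the Schatten norms with $p\geq2$, where it is $1$.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Kahan \cite{Kahan}, see also \cite{DKW}, matches the $n$ Ritz values of a Hermitian matrix to $n$ of its eigenvalues so that no error exceeds the norm of the residual. It needs no information about the rest of the spectrum. A relative version was proved for matrices by Drma\v{c} and Hari \cite{DH}, and for nonnegative operators and test spaces in the form domain by Grubi\v{s}i\'c \cite{Gru}. These theorems control the largest error. In this article we ask how large the errors can be together.

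To describe the results we need the following objects, which are defined precisely in Section \ref{s:notation}:
\begin{itemize}
\item a nonnegative operator $\mH$ with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$;
\item an $n$-dimensional test space $\cX$ with orthonormal basis $X$, Rayleigh quotient $\Xi$ and Ritz values $\mu_1\leq\cdots\leq\mu_n$;
\item the angles $\theta_1\geq\cdots\geq\theta_n$, which for invertible $\mH$ are the canonical angles between $\mH^{1/2}\cX$ and $\mH^{-1/2}\cX$.
\end{itemize}
The eigenvalue theorem of \cite[Section 4.2]{Gru} provides distinct indices $i_1,\dots,i_n$ such that
\begin{equation}\label{e:gru}
|\lambda_{i_j}-\mu_j|\leq\mu_j\sin\theta_1,\qquad j=1,\dots,n.
\end{equation}
It is proved by comparing $\mH$ with its block diagonal part. For matrices the same comparison, combined with the multiplicative Lidskii theorem of Li and Mathias \cite{LM}, gives
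\begin{equation}\label{e:old}
\sum_{j=1}^n\Big|\log\frac{\lambda_{i_j}}{\mu_j}\Big|\leq\sum_{i=1}^n\log\frac{1+\sin\theta_i}{1-\sin\theta_i}.
\end{equation}
In the absolute theory one uses the singular values $r_1\geq\cdots\geq r_n$ of the residual $\mH X-X\Xi$. The errors are then weakly majorized by $(r_1,r_1,r_2,r_2,\dots)$, see \cite[Section IV.4]{SS}. Hence
\begin{equation}\label{e:oldabs}
\sum_{j=1}^n\phi(|\lambda_{i_j}-\mu_j|)\leq2\sum_{i=1}^n\phi(r_i)
\end{equation}
for every convex nondecreasing $\phi$ with $\phi(0)=0$. For $\phi(x)=x^2$ Kahan removed the factor $2$ by choosing the indices differently, see \cite{Kahan,SS}.

As far as we know, \eqref{e:old} and \eqref{e:oldabs} are the best available bounds on the sum of the errors in terms of the residual alone. The later refinements \cite{GruTK,HN,MSZ,ZK} involve a spectral gap or the angles to an invariant subspace. Off-diagonal perturbations of a block diagonal matrix are treated in unitarily invariant norms in \cite{ZL}. Seelmann \cite{See} has obtained relative bounds on the largest error in gaps of the essential spectrum.

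Our main result is Theorem \ref{t:main}. It gives indices for which
\begin{equation}\label{e:new1}
\sum_{j=1}^n\Big|\log\frac{\lambda_{i_j}}{\mu_j}\Big|\leq\sum_{i=1}^n\arcosh\frac1{\cos^2\theta_i}.
\end{equation}
By Theorem \ref{t:sharp}, this is the least possible bound in terms of the nonzero angles, whatever their number and size. Theorem \ref{t:main} also gives, for every $\phi$ as above, indices which satisfy both \eqref{e:gru} and
\begin{equation}\label{e:new2}
\sum_{j=1}^n\phi\Big(\frac{|\lambda_{i_j}-\mu_j|}{\mu_j}\Big)\leq\sqrt2\,\sum_{i=1}^n\frac{1+\sin^2\theta_i}{(1-\sin\theta_i)^2}\,\phi(\sin\theta_i).
\end{equation}
In \eqref{e:oldabs} the factor $2$ can likewise be replaced by $\sqrt2$. In both estimates $\sqrt2$ is optimal.

A small example shows that the constant cannot be $1$, as one might expect from the spectral and Frobenius norms. Take
\begin{equation}\label{e:example}
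H=\begin{bmatrix}6&0&b\\0&8&b\\b&b&7\end{bmatrix},\qquad b=\sqrt{3/2},
\end{equation}
and let $\cX$ be spanned by the first two coordinate vectors. The eigenvalues are $5,7,9$ and the Ritz values are $6,8$. The absolute errors add up to at least $2$, whereas $(r_1,r_2)=(\sqrt3,0)$. The relative errors add up to at least $7/24$, whereas $(\sin\theta_1,\sin\theta_2)=(1/4,0)$. Table \ref{tab} compares \eqref{e:old} with \eqref{e:new1}.

\begin{table}[htb]
\begin{tabular}{|c|c|c|}\hline
$\sin\theta$&estimate \eqref{e:old}&optimal estimate \eqref{e:new1}\\\hline
0.10&0.201&0.142\\
0.25&0.511&0.363\\
0.50&1.099&0.795\\
0.90&2.944&2.345\\\hline
\end{tabular}\\[1ex]
\caption{The contribution of one angle to the two estimates.}\label{tab}
\end{table}

The proof has three steps.
\begin{itemize}
\item We compare $\mH$ with a family of block diagonal operators which share the block $\Xi$, and bound the average distance between the spectra (Section \ref{s:shift}).
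\item We show how to select matchings which respect such bounds at all error levels at once (Section \ref{s:match}).
\item We apply the bounds to truncations of the residual (Section \ref{s:main}).
\end{itemize}
Sections \ref{s:abs} and \ref{s:model} contain the absolute estimates and the extremal examples.

\section{Notation and preliminaries}\label{s:notation}

Let $h$ be a closed nonnegative form with a dense domain $\cQ$ in a Hilbert space $\cH$, and let $\mH$ be the associated operator. We write $\lambda_e=\inf\sigma_{ess}(\mH)$, with $\inf\emptyset=\infty$. By $\lambda_1\leq\lambda_2\leq\cdots$ we denote the min-max values of $\mH$. These are the eigenvalues below $\lambda_e$, counted with multiplicity, followed by copies of $\lambda_e$ if $\lambda_e<\infty$ and there are only finitely many such eigenvalues.

Let $X:\C^n\to\cH$ be an isometry with range $\cX\subset\cQ$. The Ritz values $\mu_1\leq\cdots\leq\mu_n$ are the eigenvalues of $\Xi=(\mH^{1/2}X)^*\mH^{1/2}X$. As in \cite[Section 4.1]{Gru}, put
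\[
\mathcal V=\mH^{1/2}\cX,\qquad \mathcal W=\big(\mH^{1/2}(\cQ\cap\cX^\perp)\big)^\perp .
\]
We denote the $n$ largest singular values of the product of orthogonal projections $P_{\mathcal W^\perp}P_{\mathcal V}$ by
\[
s_i=\sin\theta_i,\qquad s_1\geq\cdots\geq s_n\geq0 .
\]
The number $s_1$ is called $\sin\Theta_p$ in \cite{Gru}. If $\mH$ is positive definite, then $\mathcal W=\mH^{-1/2}\cX$. When $s_1<1$ we also set $\eta_i=-\log(1-s_i)$.

\begin{definition}
A \emph{matching} is a list of indices $i_1<\cdots<i_n$. Its \emph{logarithmic} and \emph{relative errors} are
\[
\delta_j=\log\frac{\lambda_{i_j}}{\mu_j},\qquad\rho_j=\frac{|\lambda_{i_j}-\mu_j|}{\mu_j}.
\]
Whenever these are used, we require that $\lambda_{i_j}=0$ exactly when $\mu_j=0$, and in that case we set $\delta_j=\rho_j=0$. A \emph{random matching} is a probability distribution on a finite set of matchings, and $\E$ denotes the corresponding expectation.
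\end{definition}

Let $\cC$ be the class of convex nondecreasing functions $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$. Each of them has the form
\begin{equation}\label{e:convex}
\phi(x)=\int_{[0,\infty)}(x-t)_+\,d\nu(t)
\end{equation}
with a nonnegative measure $\nu$. For a Hermitian matrix $T$, we list the eigenvalues $\lambda_i(T)$ in nondecreasing order and let $N_T(\xi)$ count those which do not exceed $\xi$. The Lebesgue measure of $S\subset\R$ is $|S|$.

We use the branch of the logarithm with the cut along the negative imaginary axis. The following is the matrix case of a theorem of Gesztesy, Makarov and Naboko, which extends work of Carey \cite{Carey}.

\begin{theorem}[{\cite[Theorem 2.8]{GMN}}]\label{t:GMN}
Let $F$ be an analytic matrix function in the upper half-plane such that $F(z)$ is invertible and $\operatorname{Im}F(z)\geq0$. Then there are a Hermitian matrix $C_F$ and a measurable matrix function $0\leq B_F\leq I$ such that
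\[
\log F(z)=C_F+\int_\R\Big(\frac1{\xi-z}-\frac{\xi}{1+\xi^2}\Big)B_F(\xi)\,d\xi .
\]
\end{theorem}

Taking imaginary parts gives a Poisson integral, so $\pi B_F(\xi)=\operatorname{Im}\log F(\xi+i0)$ almost everywhere. If $F$ is rational and Hermitian on the real axis, then $B_F(\xi)$ is therefore the projection onto the negative spectral subspace of $F(\xi)$.

\section{The Schur complement and the counting functions}\label{s:shift}

Until Section \ref{s:nonneg} we work with a Hermitian matrix, partitioned according to $\cX\oplus\cX^\perp$:
\begin{equation}\label{e:block}
H=\begin{bmatrix}\Xi&R^*\\R&W\end{bmatrix},\qquad W\in\C^{k\times k}.
\end{equation}
The case $k=0$ is trivial and is excluded. Put $g=N_H-N_\Xi$. By interlacing, $0\leq g\leq k$. For an invertible $D\in\C^{k\times k}$ define
\[
U(z)=D(z-W)D^*,\qquad L(z)=U(z)+DR(\Xi-z)^{-1}R^*D^*.
\]
For real $\xi$ outside the spectra of $H$, $\Xi$ and $W$, let $\Pi_U(\xi)$ and $\Pi_L(\xi)$ be the projections onto the positive spectral subspaces of $U(\xi)$ and $L(\xi)$. Set $\Delta=\Pi_U-\Pi_L$.

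\begin{lemma}\label{l:shift}
The function $\Delta$ vanishes outside $[\lambda_1,\lambda_{n+k}]$, and
\begin{equation}\label{e:moments}
\log L(z)-\log U(z)=\int\frac{\Delta(\xi)}{\xi-z}\,d\xi\quad(\operatorname{Im}z>0),\qquad\int\Delta(\xi)\,d\xi=0 .
\end{equation}
If $v_1(\xi)\geq\cdots\geq v_k(\xi)$ are the eigenvalues of $U(\xi)$, then
\begin{equation}\label{e:fan}
\sum_{\ell\leq g(\xi)}(-v_\ell(\xi))_++\sum_{\ell>g(\xi)}(v_\ell(\xi))_+\leq\tr\big(U(\xi)\Delta(\xi)\big).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\xi-H$ is congruent to $(\xi-\Xi)\oplus L(\xi)$, so $\Pi_L(\xi)$ has rank $g(\xi)$. The rank of $\Pi_U(\xi)$ is $N_W(\xi)$. This gives the statement about the support. Ky Fan's maximum principle yields $\tr(U\Pi_L)\leq v_1+\cdots+v_g$, while $\tr(U\Pi_U)=\sum_\ell(v_\ell)_+$. Subtraction proves \eqref{e:fan}.

Both $U$ and $L$ have positive definite imaginary parts in the upper half-plane. By Theorem \ref{t:GMN}, the first identity in \eqref{e:moments} holds up to an additive constant. As $y\to\infty$, the matrices $U(iy)/y$ and $L(iy)/y$ tend to $iDD^*$ and differ by $O(y^{-2})$. Hence $\log L(iy)-\log U(iy)=O(y^{-2})$, which forces both the constant and $\int\Delta$ to vanish.
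\end{proof}

From now on let $H$ be positive definite, and set
\[
C=W^{-1/2}R\,\Xi^{-1/2},\qquad\Sigma=(CC^*)^{1/2}.
\]
Then $\|C\|<1$, and the nonzero singular values of $C$ are the nonzero $s_i$.

We measure how far $\delta_j$ lies outside a tolerance interval $[-\alpha(t),t]$. Here $t\in[0,T]$, and $\alpha$ is a fixed function such that
\begin{equation}\label{e:alpha}
\alpha(0)=0,\qquad t\mapsto\alpha(t)-t\ \text{ is nondecreasing}.
\end{equation}
For $\ell=1,\dots,k$ define
\begin{align*}
\cA^t_\ell&=\{x\in\R:N_H(e^{x-\alpha(t)})\geq N_\Xi(e^x)+\ell\},\\
\cB^t_\ell&=\{x\in\R:N_H(e^{x+t})<N_\Xi(e^x)+\ell\}.
\end{align*}
These sets are finite unions of intervals. The first is bounded below and the second is bounded above. For $a\leq b$ put
\[
\Gamma^t_\ell(a,b)=\tfrac12(b-a)+|\cA^t_\ell\cap(-\infty,a)|+|\cB^t_\ell\cap(b,\infty)|.
\]
Finally, let $f(0,0)=0$, and for $0\leq\sigma<1$ and $0<\kappa<1$ let
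\begin{equation}\label{e:f}
\begin{aligned}
f(\sigma,\kappa)&=-\frac{\log(1-\sigma^2)}\kappa+\int_0^1\artanh(q\kappa)\,dq\\
&=\artanh\kappa+\frac1{2\kappa}\log\frac{1-\kappa^2}{(1-\sigma^2)^2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{l:average}
Let $0\leq K<I$ commute with $\Sigma$, and assume $\ker K\subset\ker\Sigma$. Let $(\sigma_i,\kappa_i)$ be the joint eigenvalues of $(\Sigma,K)$, and put
\[
x_\ell(q)=\log\lambda_\ell\big(W^{1/2}(I+qK)W^{1/2}\big),\qquad -1\leq q\leq1 .
\]
Then
\begin{equation}\label{e:average}
\sum_{\ell=1}^k\int_0^1\Gamma^0_\ell\big(x_\ell(q-1),x_\ell(q)\big)\,dq\leq\sum_{i=1}^kf(\sigma_i,\kappa_i).
\end{equation}
\end{lemma}

\begin{proof}
Replacing $K$ by $K+\varepsilon I$ and letting $\varepsilon\to0$, we may assume $K>0$. In the terms which contain $x_\ell(q-1)$ we substitute $1-q$ for $q$. Taking determinants gives
\[
\tfrac12\sum_\ell\big(x_\ell(q)-x_\ell(-q)\big)=\sum_i\artanh(q\kappa_i).
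\]
It therefore remains to bound
\[
J=\sum_\ell\int_0^1\Big(|\cA^0_\ell\cap(-\infty,x_\ell(-q))|+|\cB^0_\ell\cap(x_\ell(q),\infty)|\Big)dq
\]
by $-\tr(K^{-1}\log(I-\Sigma^2))$.

Apply Lemma \ref{l:shift} with $D=K^{-1/2}W^{-1/2}$. Then $U(\xi)=\xi DD^*-K^{-1}$ and
\[
U(\xi)-q=D\big(\xi-W^{1/2}(I+qK)W^{1/2}\big)D^*.
\]
By the law of inertia, $v_\ell(\xi)-q$ has the same sign as $\log\xi-x_\ell(q)$. Moreover, $\log\xi$ belongs to $\cA^0_\ell$ if $\ell\leq g(\xi)$, and to $\cB^0_\ell$ otherwise. Integrating first in $q$, and then using \eqref{e:fan} and $\int\Delta=0$, we obtain
\[
J\leq\int_0^\infty\tr\big(U(\xi)\Delta(\xi)\big)\frac{d\xi}\xi=-\tr\Big(K^{-1}\int_0^\infty\Delta(\xi)\frac{d\xi}\xi\Big).
\]
We have $U(0)=-K^{-1}$ and $L(0)=-K^{-1}(I-\Sigma^2)$. Letting $z\to0$ in \eqref{e:moments} shows that the last integral equals $\log(I-\Sigma^2)$.
\end{proof}

\section{Selecting the approximated eigenvalues}\label{s:match}

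For $w\in\R$ set
\[
c^t_\ell(w)=\Gamma_\ell^t(w,w)=|\cA^t_\ell\cap(-\infty,w)|+|\cB^t_\ell\cap(w,\infty)|.
\]
These functions bound the errors which arise when $H$ is compared with the matrix $\Xi\oplus\operatorname{diag}(e^{w_1},\dots,e^{w_k})$.

\begin{lemma}\label{l:cuts}
For any $w_1,\dots,w_k\in\R$ there is a matching such that
\[
\sum_{j=1}^n\dist\big(\delta_j,[-\alpha(t),t]\big)\leq\sum_{\ell=1}^kc^t_\ell(w_\ell),\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
Merge the numbers $\log\mu_j$ and $w_\ell$ into a list $\nu_1\leq\cdots\leq\nu_{n+k}$, and let $i_1<\cdots<i_n$ be the positions of the $\log\mu_j$. With $m(x)=\#\{\ell:w_\ell\leq x\}$ we have
\begin{align*}
\sum_i(\log\lambda_i-\nu_i-t)_+&=\int\big(m(x)-g_1(x)\big)_+dx,\\
\sum_i(\nu_i-\log\lambda_i-\alpha(t))_+&=\int\big(g_2(x)-m(x)\big)_+dx,
\end{align*}
where
\[
g_1(x)=N_H(e^{x+t})-N_\Xi(e^x)\geq0,\qquad g_2(x)=N_H(e^{x-\alpha(t)})-N_\Xi(e^x)\leq k.
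\]
At least $m(x)-g_1(x)$ indices $\ell$ satisfy both $w_\ell\leq x$ and $\ell>g_1(x)$, and the latter condition means $x\in\cB^t_\ell$. At least $g_2(x)-m(x)$ indices satisfy both $w_\ell>x$ and $\ell\leq g_2(x)$, and the latter means $x\in\cA^t_\ell$. Integration gives the claim.
\end{proof}

Lemma \ref{l:average} will supply comparison points which depend on $t$. The next two lemmas replace them by points which do not. We fix $\ell$ and omit it from the notation.

The sets $\cA^0$ and $\cB^0$ partition $\R$. By \eqref{e:alpha} and the monotonicity of the counting functions, for $0\leq r\leq t\leq T$ we have
\begin{equation}\label{e:cone}
\begin{aligned}
x\in\cA^t&\ \Longrightarrow\ [x-(t-r),x]\subset\cA^r,\\
x\in\cB^t&\ \Longrightarrow\ [x,x+(t-r)]\subset\cB^r .
\end{aligned}
\end{equation}
In particular the sets decrease with $t$, and each $c^t$ is $1$-Lipschitz. These properties are preserved if we reflect the real line and interchange $\cA$ and $\cB$.

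\begin{lemma}\label{l:curve}
If $w:[0,T]\to\R$ is $1$-Lipschitz, then there is $\hat w\in\R$ such that $c^t(\hat w)\leq c^t(w(t))$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\tau=\sup\{t:w(t)\in\cA^t\cup\cB^t\}$. After a reflection we may assume that $\tau=\sup\{t:w(t)\in\cB^t\}$. Put $y=w(\tau)$ and $\hat w=y+\tau$. By \eqref{e:cone} and continuity, $(y,y+\tau-t)\subset\cB^t$ for $t\leq\tau$. In particular $(y,\hat w)\subset\cB^0$, so this interval meets no $\cA^t$. For $t\leq\tau$ it follows that
\[
c^t(\hat w)\leq c^t(y)-(\tau-t)\leq c^t(w(t)).
\]
Let $t>\tau$. Every point strictly between $y$ and $w(t)$ equals $w(r)$ for some $r\in(\tau,t)$, and so lies outside $\cA^r\cup\cB^r\supset\cA^t\cup\cB^t$. Hence $c^t(w(t))=c^t(y)\geq c^t(\hat w)$.
\end{proof}

\begin{lemma}\label{l:interval}
Let $a(t)\leq b(t)$ on $[0,T]$, where $a$ is nondecreasing and $b$ is nonincreasing. Assume that $a$ and $b$ admit Lipschitz constants whose sum is $2$. Then there are $w',w''\in\R$ such that
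\[
\tfrac12\big(c^t(w')+c^t(w'')\big)\leq\Gamma^t\big(a(t),b(t)\big),\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
After a reflection, the constants of $a$ and $b$ are $1+\beta$ and $1-\beta$ with $0\leq\beta\leq1$. The function
\[
\tilde a(t)=a(0)+\frac{a(t)-a(0)}{1+\beta}
\]
is $1$-Lipschitz, and $0\leq a(t)-\tilde a(t)\leq\beta t$. Put
\[
\omega_1(t)=|\cB^t\cap(\tilde a(t),a(t))|,\qquad\omega_2(t)=|(a(t),b(t))\setminus(\cA^t\cup\cB^t)|.
\]
The definitions give
\begin{align*}
c^t(\tilde a(t))+c^t(b(t))&\leq c^t(a(t))+c^t(b(t))+\omega_1(t)\\
&=2\Gamma^t(a(t),b(t))+\omega_1(t)-\omega_2(t).
\end{align*}
If $\omega_1\leq\omega_2$ everywhere, we apply Lemma \ref{l:curve} to $\tilde a$ and to $b$, and the proof is complete.

Assume that $\omega_1(\tau)>\omega_2(\tau)$ for some $\tau$. Define
\begin{gather*}
y_0=\inf\big(\cB^\tau\cap(\tilde a(\tau),a(\tau))\big),\qquad z=\sup\{x:(y_0,x)\subset\cB^0\},\\
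y=\sup\big(\cB^\tau\cap(y_0,z)\big).
\end{gather*}
We have $0<a(\tau)-y_0\leq\beta\tau$. By \eqref{e:cone}, $z\geq y_0+\tau\geq a(\tau)$. Since $\omega_1(\tau)>0$, the point $y$ is well defined, and \eqref{e:cone} gives $y+\tau\leq z$. The interval $(y,z)$ meets neither $\cA^\tau$ nor $\cB^\tau$. Therefore
\[
\min\{z,b(\tau)\}-\max\{y,a(\tau)\}\leq\omega_2(\tau)<\omega_1(\tau)\leq\min\{y,a(\tau)\}-y_0 .
\]
Thus $\min\{z,b(\tau)\}<y+a(\tau)-y_0\leq y+\beta\tau\leq z$. The minimum must be $b(\tau)$, and we conclude that
\begin{equation}\label{e:short}
b(\tau)-a(\tau)<y-y_0,\qquad b(0)\leq b(\tau)+(1-\beta)\tau<y+\tau\leq z .
\end{equation}

We show that $w'=w''=z$ has the required property. For every $t$ we have $b(t)<z$, and $(y_0,z)$ does not meet $\cA^t$. Hence
\[
c^t(z)-\Gamma^t(a(t),b(t))\leq(y_0-a(t))_+-\tfrac12(b(t)-a(t))-|\cB^t\cap(b(t),z)|.
\]
The right side is nonpositive if $a(t)\geq y_0$. Otherwise $t<\tau$, and $(y,y+\tau-t)\subset\cB^t$ implies
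\[
|\cB^t\cap(b(t),z)|\geq\tau-t+\min\{y,b(t)\}-b(t).
\]
The right side is then at most
\[
\Big[\tfrac12(b(t)-a(t))-(\tau-t)\Big]-\Big[\min\{y,b(t)\}-y_0\Big].
\]
The first bracket is at most $\frac12(b(\tau)-a(\tau))$, because $b-a$ is $2$-Lipschitz. The second is at least $b(\tau)-a(\tau)$, by \eqref{e:short}, $b(t)\geq b(\tau)$ and $y_0<a(\tau)$.
\end{proof}

\section{Relative eigenvalue estimates}\label{s:main}

We now remove from the residual a part which moves no eigenvalue by more than the tolerance, and apply Lemma \ref{l:average} to the remainder. Splitting a perturbation in this way is a known device for proving inequalities of Lidskii type, see \cite{LM}. In the next lemma $i$ runs over the indices with $s_i>0$.

\begin{lemma}\label{l:general}
Let $H$ be a positive definite matrix and let $\alpha$ satisfy \eqref{e:alpha}. Let $\sigma_i:[0,T]\to[0,s_i]$ and $\kappa_i:[0,T]\to[0,1)$ be such that
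\begin{enumerate}
\item $1+s_i\leq e^t(1+\sigma_i(t))$ and $1-s_i\geq e^{-\alpha(t)}(1-\sigma_i(t))$;
\item $-\log(1-\kappa_i(t))$ is nonincreasing and $2$-Lipschitz;
\item $\sigma_i(t)=0$ whenever $\kappa_i(t)=0$.
\end{enumerate}
Then there is a random matching such that
\[
\E\sum_{j=1}^n\dist\big(\delta_j,[-\alpha(t),t]\big)\leq\sum_if\big(\sigma_i(t),\kappa_i(t)\big),\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
Take a singular value decomposition $C=\sum_is_iu_ie_i^*$ and put
\[
C_t=\sum_i\sigma_i(t)u_ie_i^*,\qquad K_t=\sum_i\kappa_i(t)u_iu_i^*.
\]
Let $H_t$ be the matrix \eqref{e:block} with $R$ replaced by $W^{1/2}C_t\,\Xi^{1/2}$. After the congruence by $(\Xi\oplus W)^{-1/2}$, the matrices $H$ and $H_t$ have common eigenvectors. The corresponding eigenvalues are $1\pm s_i$ and $1\pm\sigma_i(t)$, or both equal to $1$. So $H_t$ is positive definite, and (1) gives
\[
e^{-\alpha(t)}H_t\leq H\leq e^tH_t .
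\]
Consequently $N_H(e^{x-\alpha(t)})\leq N_{H_t}(e^x)\leq N_H(e^{x+t})$. The sets $\cA^t_\ell$ and $\cB^t_\ell$ of $H$ are thus contained in the sets $\cA^0_\ell$ and $\cB^0_\ell$ of $H_t$.

Let $x^t_\ell(q)$ be defined as in Lemma \ref{l:average}, with $K=K_t$, and put
\[
G^t(q)=\sum_\ell\Gamma^t_\ell\big(x^t_\ell(q-1),x^t_\ell(q)\big),\qquad0\leq q\leq1.
\]
That lemma, applied to $H_t$, gives
\begin{equation}\label{e:G}
\int_0^1G^t(q)\,dq\leq\sum_if\big(\sigma_i(t),\kappa_i(t)\big).
\end{equation}

For $|q|\leq1$ we have $|\partial_\kappa\log(1+q\kappa)|\leq|q|/(1-\kappa)$. By (2), the function $t\mapsto\log(1+q\kappa_i(t))$ is $2|q|$-Lipschitz. It is nonincreasing for $q\geq0$ and nondecreasing for $q\leq0$. Since the matrices $K_t$ commute, the monotonicity of eigenvalues gives the same properties for $t\mapsto x^t_\ell(q)$.

Fix $q\in[0,1]$. For each $\ell$, Lemma \ref{l:interval} applies to $a(t)=x^t_\ell(q-1)$ and $b(t)=x^t_\ell(q)$, with the constants $2(1-q)$ and $2q$. It yields points $w'_\ell$ and $w''_\ell$. Lemma \ref{l:cuts} turns these into two matchings for which the mean of the two sums $\sum_j\dist(\delta_j,[-\alpha(t),t])$ is at most $G^t(q)$ for all $t$.

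There are finitely many pairs of matchings. As $G^t$ is continuous in $q$, each pair has the above property on a closed set of values of $q$, so the pair can be chosen measurably. Choose $q$ uniformly in $[0,1]$, then choose one of the two matchings with probability $1/2$, and use \eqref{e:G}.
\end{proof}

\begin{theorem}\label{t:main}
Let $h$ be a nonnegative form and let $\cX\subset\cQ$ be $n$-dimensional. Assume $\sin\theta_1<1$ and $\mu_n<\lambda_e$.
\begin{enumerate}
\item[(a)] There is a random matching such that
\begin{equation}\label{e:main1}
\E\sum_{j=1}^n|\delta_j|\leq\sum_{i=1}^n\arcosh\frac1{\cos^2\theta_i}
\end{equation}
and, for all $\phi\in\cC$,
\begin{equation}\label{e:main2}
\E\sum_{j=1}^n\phi(|\delta_j|)\leq\sqrt2\,\sum_{i=1}^n\phi(\eta_i).
\end{equation}
\item[(b)] There is a random matching such that, for all $\phi\in\cC$,
\begin{equation}\label{e:main3}
\E\sum_{j=1}^n\phi(\rho_j)\leq\sqrt2\,\sum_{i=1}^n\frac{1+s_i^2}{(1-s_i)^2}\,\phi(s_i).
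\end{equation}
\end{enumerate}
With probability one, $\max_j|\delta_j|\leq\eta_1$ in {\rm(a)} and $\max_j\rho_j\leq s_1$ in {\rm(b)}.
\end{theorem}

\begin{proof}[Proof for positive definite matrices]
The last assertion follows from \eqref{e:main2} and \eqref{e:main3} with $\phi(x)=(x-\eta_1)_+$ and $\phi(x)=(x-s_1)_+$, respectively.

(a) For $\eta\geq0$ put
\[
\sigma=1-e^{-\eta},\qquad\kappa=\sigma\sqrt{2-\sigma^2},\qquad m(\eta)=\artanh\kappa .
\]
Then $1-\kappa^2=(1-\sigma^2)^2$, so \eqref{e:f} gives
\[
f(\sigma,\kappa)=m(\eta)=\arcosh\frac1{1-\sigma^2}.
\]
Differentiation yields
\begin{gather*}
m'(\eta)=\frac2{(1+\sigma)\sqrt{2-\sigma^2}}\leq\sqrt2,\\
0\leq-\frac d{d\eta}\log(1-\kappa)=(1+\kappa)\,m'(\eta)\leq2 .
\end{gather*}
Here we used $(1+\sigma)^2(2-\sigma^2)\geq(1+2\sigma)(2-\sigma)\geq2$ and $1+\kappa\leq(1+\sigma)\sqrt{2-\sigma^2}$.

Take $T=\eta_1$ and $\alpha(t)=t$. Let $\sigma_i(t)$ and $\kappa_i(t)$ be the values of $\sigma$ and $\kappa$ at $\eta=(\eta_i-t)_+$. Conditions (2) and (3) of Lemma \ref{l:general} hold by the above, and (1) follows from
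\[
\frac{1+s_i}{1+\sigma_i(t)}\leq\frac{1-\sigma_i(t)}{1-s_i}\leq e^t .
\]
We obtain
\[
\E\sum_j(|\delta_j|-t)_+\leq\sum_im\big((\eta_i-t)_+\big)\leq\sqrt2\sum_i(\eta_i-t)_+ .
\]
All terms vanish at $t=T$, so this holds for every $t\geq0$. The case $t=0$ gives \eqref{e:main1}, and \eqref{e:convex} gives \eqref{e:main2}.

(b) Take $T=\log(1+s_1)$, write $v=e^t-1$, and let $\alpha(t)=-\log(1-v)$. Then $\alpha(t)-t=-\log(1-v^2)$, so \eqref{e:alpha} holds. Put
\[
y_i=\big(\log(1+s_i)-t\big)_+,\qquad\sigma_i=\frac{(s_i-v)_+}{1-v},\qquad\kappa_i=1-e^{-\sqrt2\,y_i}.
\]
We have $(s_i-v)_+\leq\sigma_i\leq s_i$ and $(1-v)(1-\sigma_i)=1-\max\{s_i,v\}$. This gives condition (1) of Lemma \ref{l:general}, and (2) and (3) are immediate.

Let $s_i>v$. Then
\[
-\log(1-\sigma_i^2)\leq\Big(\frac{\sigma_i}{1-\sigma_i}\Big)^2=\Big(\frac{1+s_i}{1-s_i}\Big)^2(1-e^{-y_i})^2 .
\]
By the Cauchy--Schwarz inequality,
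\[
(1-e^{-y_i})^2\leq y_i\int_0^{y_i}e^{-2r}dr\leq y_i\int_0^{y_i}e^{-\sqrt2\,r}dr=\frac{y_i\kappa_i}{\sqrt2}.
\]
By convexity,
\[
\int_0^1\artanh(q\kappa_i)\,dq\leq\tfrac12\artanh\kappa_i\leq-\tfrac12\log(1-\kappa_i)=\frac{y_i}{\sqrt2}.
\]
Together these give $f(\sigma_i,\kappa_i)\leq\sqrt2\,(1+s_i^2)(1-s_i)^{-2}y_i$, which is trivially true for $s_i\leq v$ as well.

Furthermore,
\[
\big(\log(1+\rho_j)-t\big)_+\leq\dist\big(\delta_j,[-\alpha(t),t]\big).
\]
For $\delta_j\geq0$ this is an equality. For $\delta_j<0$ it follows from $\frac{1+\rho}{1+v}\leq\frac{1-v}{1-\rho}$, valid for $v\leq\rho<1$. Lemma \ref{l:general} now gives
\[
\E\sum_j\big(\log(1+\rho_j)-t\big)_+\leq\sqrt2\sum_i\frac{1+s_i^2}{(1-s_i)^2}\big(\log(1+s_i)-t\big)_+ ,
\]
again for all $t\geq0$. If $\phi\in\cC$, then $x\mapsto\phi(e^x-1)$ belongs to $\cC$. Its representation \eqref{e:convex} yields \eqref{e:main3}.
\end{proof}

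\subsection{Nonnegative definite operators}\label{s:nonneg}

The general case follows by approximation, because the bounds do not depend on the dimension of $\cH$.

\begin{proof}[Proof of Theorem \ref{t:main} in general]
Since $\mu_n<\lambda_e$, the number $N$ of indices with $\lambda_i<\mu_n$ is finite. Let $\varepsilon>0$. By the min-max principle there is a finite dimensional space $\mathcal Z$, with $\cX\subset\mathcal Z\subset\cQ$, such that the matrix $H_\varepsilon$ of the form $h+\varepsilon$ on $\mathcal Z$ satisfies
\[
\lambda_i+\varepsilon\leq\lambda_i(H_\varepsilon)\leq\lambda_i+2\varepsilon,\qquad i\leq\min\{N+n,\dim\cH\}.
\]
This matrix is positive definite, and its Ritz values from $\cX$ are $\mu_j+\varepsilon$.

Let $Y$ be an orthonormal basis of $\mathcal Z\ominus\cX$, and let $W=(\mH^{1/2}Y)^*\mH^{1/2}Y$. The scaled off-diagonal block $C$ of $H_\varepsilon$ is
\[
\big(\mH^{1/2}Y(W+\varepsilon)^{-1/2}\big)^*\big(\mH^{1/2}X(\Xi+\varepsilon)^{-1/2}\big).
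\]
The two operators in large parentheses are contractions with ranges in $\mathcal W^\perp$ and $\mathcal V$. So the $i$th singular value of $C$ is at most $s_i$. The right sides in Theorem \ref{t:main} are nondecreasing in each $s_i$. The matrix case therefore gives, for either part of the theorem, a random matching for $H_\varepsilon$ which satisfies the stated bounds.

Replace $i_j$ by $\min\{i_j,N+j\}$. This is again a matching. It increases no error, since $\mu_j+\varepsilon\leq\lambda_{N+j}(H_\varepsilon)\leq\lambda_{i_j}(H_\varepsilon)$ whenever an index is changed. All the distributions now live on one finite set, so they converge along a sequence $\varepsilon\to0$.

A matching with positive limiting probability satisfies
\[
\Big|\log\frac{\lambda_{i_j}(H_\varepsilon)}{\mu_j+\varepsilon}\Big|\leq\eta_1
\]
for all small $\varepsilon$ in this sequence. Hence $\lambda_{i_j}=0$ exactly when $\mu_j=0$, and such indices contribute nothing to the sums in the theorem. For the other indices the errors converge, and the inequalities pass to the limit.
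\end{proof}

Some outcome of a random matching is at least as good as the average. This gives the deterministic estimates announced in the introduction.

\begin{corollary}\label{c:det}
Under the assumptions of Theorem \ref{t:main} the following hold.
\begin{enumerate}
\item There is a matching which satisfies \eqref{e:new1} and $\max_j|\delta_j|\leq\eta_1$.
\item For every $\phi\in\cC$ there is a matching which satisfies both \eqref{e:gru} and \eqref{e:new2}.
\item For every $1\leq p\leq\infty$ there is a matching with $\|\delta\|_p\leq2^{1/(2p)}\|\eta\|_p$.
\item For every $m\leq n$ there is a matching for which the $m$ largest $|\delta_j|$ add up to at most $\sqrt2\,(\eta_1+\cdots+\eta_m)$.
\end{enumerate}
If $\mu_n<(1-s_1)\lambda_e$, then all the selected $\lambda_{i_j}$ are discrete eigenvalues.
\end{corollary}

\begin{proof}
Only (4) needs an argument. The sum in question is at most $m\eta_m+\sum_j(|\delta_j|-\eta_m)_+$. Apply \eqref{e:main2} with $\phi(x)=(x-\eta_m)_+$.
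\end{proof}

\section{Absolute eigenvalue estimates}\label{s:abs}

In this section $H$ is any Hermitian matrix \eqref{e:block}. We write $r_1\geq\cdots\geq r_n$ for the singular values of the residual $HX-X\Xi$, and $d_j=\lambda_{i_j}-\mu_j$ for the errors of a matching.

\begin{theorem}\label{t:abs}
There is a random matching such that
\[
\E\sum_{j=1}^n\phi(|d_j|)\leq\sqrt2\,\sum_{i=1}^n\phi(r_i),\qquad\phi\in\cC .
\]
In particular, some matching satisfies both $\max_j|d_j|\leq r_1$ and $\sum_j|d_j|\leq\sqrt2\sum_ir_i$.
\end{theorem}

\begin{proof}
Apply \eqref{e:main2} to $H+\gamma I$ and to the function $x\mapsto\phi(\gamma x)$. As $\gamma\to\infty$ we have $\gamma(W+\gamma)^{-1/2}R(\Xi+\gamma)^{-1/2}\to R$. Hence $\gamma\eta_i\to r_i$. Also $\gamma\delta_j\to d_j$ for each matching. It remains to pass to a sequence along which the distributions converge.
\end{proof}

For $p=2$ and $p=\infty$, with a separate matching for each, the next theorem is due to Kahan \cite{Kahan}. When $k=1$, the area inequality \eqref{e:area} in its proof reduces to the familiar formula for the area of the diagram of two interlacing sequences, cf.\ \cite{Kerov}.

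\begin{theorem}\label{t:schatten}
There is a single matching such that $\|d\|_p\leq\|r\|_p$ for all $2\leq p\leq\infty$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{e:area}
\iint_{x<y}\big(g(x)-g(y)\big)_+\,dx\,dy\leq\sum_ir_i^2 .
\end{equation}
Let $w_\ell=\lambda_\ell(W)$, $A_\ell=\{g\geq\ell\}$ and $B_\ell=\{g<\ell\}$, and put
\[
J_\ell=\int_{A_\ell}(w_\ell-\xi)_+\,d\xi+\int_{B_\ell}(\xi-w_\ell)_+\,d\xi .
\]
We apply Lemma \ref{l:shift} with $D=I$. Since $\tr\Delta=N_W+N_\Xi-N_H$, it gives
\[
\sum_\ell J_\ell\leq\int\xi\tr\Delta(\xi)\,d\xi=\tfrac12\big(\tr H^2-\tr\Xi^2-\tr W^2\big)=\sum_ir_i^2 .
\]
Let $m_-=|A_\ell\cap(-\infty,w_\ell)|$ and $m_+=|B_\ell\cap(w_\ell,\infty)|$. Split the set $\{(x,y)\in A_\ell\times B_\ell:x<y\}$ according to whether $y<w_\ell$, $w_\ell<x$, or neither. This shows that its area is
\[
J_\ell-\tfrac12m_-^2-\tfrac12m_+^2+m_-m_+\leq J_\ell .
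\]
Summation over $\ell$ proves \eqref{e:area}.

Let $t\geq0$. Replacing the singular values of $R$ by $(r_i-t)_+$ moves each eigenvalue of $H$ by at most $t$. Applying \eqref{e:area} to the modified matrix, we obtain
\begin{equation}\label{e:areat}
\iint_{x<y}\big(G_t(x,y)\big)_+\,dx\,dy\leq\sum_i(r_i-t)_+^2,
\end{equation}
where
\[
G_t(x,y)=\#\{j:\mu_j\in(x,y]\}-\#\{i:\lambda_i\in(x-t,y+t]\}.
\]

There are finitely many matchings, so by continuity we may assume that $H$ has simple eigenvalues. Choose a matching for which the nonincreasing rearrangement of $(|d_j|)$ is lexicographically least.

Let $d_j>0$. Then $i_j>j$, because $\lambda_j\leq\mu_j$. Let $j_0$ be the least index with $i_{j_0}-j_0=i_j-j$. Lowering the consecutive indices $i_{j_0},\dots,i_j$ by one gives another matching. If all the changed errors were greater than $-d_j$, their absolute values would all be less than $\max_{j_0\leq m\leq j}|d_m|$, contrary to our choice. So $\lambda_{i_{j'}-1}\leq\mu_{j'}-d_j$ for some $j'\in[j_0,j]$, and we put $j''=j$. For $d_j<0$ the mirror argument gives an index $j''\geq j$, and we put $j'=j$. In both cases $\lambda_{i_j}$ is an endpoint of the interval
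\[
\big(\mu_{j'}-|d_j|,\ \mu_{j''}+|d_j|\big),
\]
and every eigenvalue inside this interval is matched to one of $\mu_{j'},\dots,\mu_{j''}$.

For each $j$ with $|d_j|>t$ consider the square
\[
Q_j=\big(\mu_{j'}-|d_j|+t,\ \mu_{j'}\big)\times\big(\mu_{j''},\ \mu_{j''}+|d_j|-t\big).
\]
If $(x,y)\in Q_j$, then every eigenvalue in $(x-t,y+t]$ is matched to a Ritz value in $(x,y]$. The Ritz value $\mu_j$ lies in $(x,y]$, but its partner does not lie in $(x-t,y+t]$. Hence $(G_t(x,y))_+$ is at least the number of squares which contain $(x,y)$. By \eqref{e:areat},
\[
\sum_j(|d_j|-t)_+^2\leq\sum_i(r_i-t)_+^2,\qquad t\geq0 .
\]
The values $t=0$ and $t=r_1$ give the claim for $p=2$ and $p=\infty$. For $2<p<\infty$ integrate against $t^{p-3}\,dt$.
\end{proof}

\section{An extremal model problem}\label{s:model}

The matrix \eqref{e:example} belongs to a family of arrowhead matrices whose Ritz values lie midway between the eigenvalues. Such matrices show that the estimates are optimal.

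Let $\lambda_0<\mu_1<\lambda_1<\cdots<\mu_N<\lambda_N$, where for convenience the eigenvalues are numbered from $0$. In \eqref{e:block} take $k=1$, $\Xi=\operatorname{diag}(\mu_j)$ and
\begin{equation}\label{e:arrow}
W=\sum_i\lambda_i-\sum_j\mu_j,\qquad|R_j|^2=-\frac{\prod_i(\mu_j-\lambda_i)}{\prod_{m\neq j}(\mu_j-\mu_m)}>0 .
\end{equation}
Partial fractions give
\[
z-W-\sum_j\frac{|R_j|^2}{z-\mu_j}=\frac{\prod_i(z-\lambda_i)}{\prod_j(z-\mu_j)},
\]
so $H$ has the eigenvalues $\lambda_i$. Its residual has rank one.

\begin{theorem}\label{t:sharp}
Let $\theta_1,\dots,\theta_m\in(0,\pi/2)$ and $N\geq1$. There are a positive definite matrix and a test space of dimension $mN$, with exactly these nonzero angles, such that every matching satisfies
\[
\sum_j|\delta_j|\geq\frac{2N}{2N+1}\sum_{i=1}^m\arcosh\frac1{\cos^2\theta_i}.
\]
The constant $\sqrt2$ cannot be decreased in \eqref{e:main2}, in \eqref{e:main3} or in Theorem \ref{t:abs}. The constant $1$ cannot be decreased in Theorem \ref{t:schatten}.
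\end{theorem}

\begin{proof}
For $\tau>0$ take $\lambda_i=e^{(2i-N)\tau}$ and $\mu_j=e^{(2j-1-N)\tau}$ in \eqref{e:arrow}. Then $\det H=\det\Xi=1$, and the only nonzero angle $\theta$ satisfies
\[
\frac1{\cos^2\theta}=\frac{W\det\Xi}{\det H}=W=\frac{\cosh\big((N+\frac12)\tau\big)}{\cosh(\tau/2)} .
\]
Every $\theta\in(0,\pi/2)$ occurs for some $\tau$, and $\arcosh(1/\cos^2\theta)\leq(N+\frac12)\tau$. In every matching $|\delta_j|\geq\tau$ for all $j$. This proves the first claim for $m=1$. For general $m$ take a direct sum of such matrices, multiplied by positive factors which place their spectra far apart. These factors do not change the angles.

As $\tau\to0$ we have $\sin\theta\sim\tau\sqrt{N(N+1)/2}$, while $\sum_j|\delta_j|\geq N\tau$ and $\sum_j\rho_j\geq N(1-e^{-\tau})$. With $\phi(x)=x$ we see that the constants in \eqref{e:main2} and \eqref{e:main3} must be at least $\sqrt{2N/(N+1)}$ for every $N$.

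Finally, take $\lambda_i=2i-N$ and $\mu_j=2j-1-N$. Then $W=0$ and $2r_1^2=\tr H^2-\tr\Xi^2=N(N+1)$, while $|d_j|\geq1$ for all $j$. This gives the same lower bound for the constant in Theorem \ref{t:abs}. The case $N=1$ gives equality in Theorem \ref{t:schatten}.
\end{proof}

\section{Conclusion}

Under the assumptions of the eigenvalue theorem of \cite{Gru}, we have determined the optimal bound on the total logarithmic error of the Ritz values in terms of the nonzero angles. We have also found the optimal constant, $\sqrt2$, which serves for all convex functions of the errors. The improvement over the constant $2$ comes from varying the complementary block of the comparison operator.

Two questions remain open. First, the random matchings of Theorems \ref{t:main} and \ref{t:abs} do not depend on $\phi$, but the outcome which we select may. We have not proved that a single matching has errors weakly majorized by $\sqrt2\,(r_1,\dots,r_n)$. This would extend the constant $\sqrt2$ from the Schatten and Ky Fan norms to all unitarily invariant norms. Second, we have not determined the best constant in Kahan's theorem for the Schatten norms with $1<p<2$. It is at most $2^{1/(2p)}$ by Theorem \ref{t:abs}, and the matrix \eqref{e:example} shows that it exceeds $1$ for $p<\log4/\log3$.

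\end{document}
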